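\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\widehat d}
\newcommand{\dtil}{\widetilde d}
\newcommand{\ghat}{\widehat g}
\newcommand{\err}{\operatorname{err}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Dgen}{D_{\mathrm{gen}}}
\newcommand{\Ddec}{D_{\mathrm{dec}}}

\title{The Sharp Approximation Ratio for Minimum Spanning Trees\\ under Semi-Random Corruptions}
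\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum spanning trees in an unknown $n$-point metric, each of whose distances is handed to an adversary independently with probability $p$. Anand, Gupta, Jayaram, Lee, and Vakilian gave inefficient $O_p(\log n)$-approximations for arbitrary corruptions with $p<1/4$, and for decrease-only corruptions with $p<1$. We determine the best possible ratio, including its leading constant, throughout these ranges and beyond. For constant $p>0$ we show the following:
\begin{enumerate}
\item For arbitrary corruptions and $p<1/3$, the optimal ratio is
$\dfrac{(4+o(1))\ln n}{(1-2p)\ln\frac{1-p}{p}}$.
\item For $1/3\le p<1/2$, this formula is correct within a factor of $2$. It remains exact if the adversary fixes its replacement values in advance.
\item For decrease-only corruptions and $p<1$, the optimal ratio is $(4+o(1))\ln n/\ln(1/p)$.
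\end{enumerate}
The lower bounds are information-theoretic. Each upper bound is attained, within any fixed factor $1+\eps$, in time $n^{O(\log n)}$.
\end{abstract}

\section{Introduction.}

We consider the minimum spanning tree (MST) problem in the semi-random corruption model of Bateni, Dharangutte, Jayaram, and Wang~\cite{BDJW}. A metric $(X,d)$ on $n$ points is fixed, and each pair of points is marked as corrupted independently with probability $p$. An adversary who sees the metric and the marks then rewrites the corrupted distances. It may write anything in the \emph{general} model, and it may only lower distances in the \emph{decrease-only} model. The algorithm receives the resulting table $\dhat$ and nothing else. Its approximation ratio is the expected true cost of its tree, divided by the cost $\OPT$ of the true MST. The model describes a cheap similarity measure that is often right but can be badly wrong.

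Bateni et al.\ proved a lower bound of $\Omega(\log n)$ and conjectured that it is tight. Anand, Gupta, Jayaram, Lee, and Vakilian~\cite{AGJLV} confirmed this. Their main theorem gives an $O_p(\log n)$-approximation in the general model for $p<1/4$, and they obtain the same order in the decrease-only model for all $p<1$. Neither algorithm is efficient. In quasi-polynomial time they obtain $O(\log^4 n)$, for decrease-only corruptions with $p\le 0.1$. They also show that the general model forces a ratio of $\Omega(n)$ once $p\ge 1/2$.

These results give the order of growth in $n$, but they do not say how much a given corruption rate costs.
\begin{center}
\emph{What is the optimal approximation ratio as a function of both $n$ and $p$,\\ and can it be attained in quasi-polynomial time?}
\end{center}

\subsection{Our Results.}

The answer is governed by a relative entropy. Write
\[
\Dgen=(1-2p)\ln\frac{1-p}{p},\qquad \Ddec=\ln\frac1p .
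\]
In the theorems below, $p$ and $\eps>0$ are constants and $n$ is sufficiently large. The algorithms are randomized and know $p$. The constant in the exponent of the running time depends on $p$ and $\eps$.

\textbf{General corruptions.} Our main result is the following.

\begin{theorem}[General corruption]\label{thm:general}
For $0<p<1/3$, the general model admits a $(4+\eps)\ln n/\Dgen$-approximation in time $n^{O(\log n)}$.
\end{theorem}

The method extends to every $p<1/2$ at a small price. Call an adversary \emph{oblivious} if, knowing the metric, it chooses a replacement value for every pair before the marks are drawn.

\begin{theorem}[All rates below one half]\label{thm:half}
For $0<p<1/2$, the general model admits an $(8+\eps)\ln n/\Dgen$-approximation in time $n^{O(\log n)}$. Against oblivious adversaries, $8$ can be replaced by $4$.
\end{theorem}

\textbf{Decrease-only corruptions.} Here the sharp bound holds for every rate.

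\begin{theorem}[Decrease-only corruption]\label{thm:dec}
For $0<p<1$, the decrease-only model admits a $(4+\eps)\ln n/\Ddec$-approximation in time $n^{O(\log n)}$.
\end{theorem}

\textbf{Lower bounds.} No amount of computation improves the constant $4$.

\begin{theorem}[Matching lower bound]\label{thm:lower}
Every algorithm has ratio at least $(4-\eps)\ln n/\Dgen$ in the general model with $0<p<1/2$, and at least $(4-\eps)\ln n/\Ddec$ in the decrease-only model with $0<p<1$. Both bounds hold against oblivious adversaries.
\end{theorem}

Table~\ref{tab:results} compares these bounds with earlier work. One case remains open: for an unrestricted adversary with $1/3\le p<1/2$, we only place the constant between $4$ and $8$. A logarithmic ratio in polynomial time is unlikely, at least in the decrease-only model, given the hardness evidence in~\cite{AGJLV}.

\begin{table}[ht]
\centering\small
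\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Corruption model}&\textbf{Upper bound in \cite{AGJLV}}&\textbf{New upper bound}&\textbf{New lower bound}\\
\midrule
Decrease-only&$O_p(\log n)$, inefficient&$(4+\eps)\ln n/\Ddec$&$(4-\eps)\ln n/\Ddec$\\
General, $p<1/4$&$O_p(\log n)$, inefficient&$(4+\eps)\ln n/\Dgen$&$(4-\eps)\ln n/\Dgen$\\
General, $1/4\le p<1/3$&---&$(4+\eps)\ln n/\Dgen$&$(4-\eps)\ln n/\Dgen$\\
General, $1/3\le p<1/2$&---&$(8+\eps)\ln n/\Dgen$&$(4-\eps)\ln n/\Dgen$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios. All new upper bounds run in time $n^{O(\log n)}$.}
\label{tab:results}
\end{table}

\textbf{Paper Outline.} Section~\ref{sec:overview} explains the ideas and fixes notation. Section~\ref{sec:landmarks} computes a coarse map of the metric. Section~\ref{sec:tree} derives all three upper bounds from one lemma, which is proved in Section~\ref{sec:patches}. Section~\ref{sec:lower} proves the lower bound.

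\subsection{Related Work.}

The closest work is~\cite{AGJLV}. We borrow its use of an Euler tour of the MST, and its idea of enumerating logarithmic-size seeds that have a small-diameter core. Estimating a distance by a median of observed distances to a small ball comes from~\cite{BDJW}. Other work on this model concerns clustering with the help of some exact queries; see, for example,~\cite{PBJ,FJV}.

It is known that relative entropy determines how large a planted cluster must be for recovery to be possible~\cite{CX}, and that recovery often has an all-or-nothing threshold~\cite{MNSSZ,HL}. Our lower bound uses the planting argument from this literature, as in~\cite{MNSSZ}. What we add to it is a metric that turns the recovery threshold into the constant $4$. The upper bound needs other ideas, since it must handle every metric and an adversary who sees the marks.

\section{Technical Overview.}\label{sec:overview}

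Let $D$ be $\Dgen$ or $\Ddec$, according to the model, and put $K=\ln n/D$.

\subsection{Where the Constant Comes From (Section~\ref{sec:lower}).}
A set of $k$ distant points can be made to look like a cluster with probability about $e^{-Dk^2/2}$, and there are about $n^k$ such sets. So clusters of up to $2K$ points can be hidden. We place the clusters at mutual distance $2$, and put each at distance $1$ from one of a few hubs. The optimum pays $1$ per cluster and the algorithm pays $2$ per point, which gives the ratio $4K$.

\subsection{Labels and Patches (Sections~\ref{sec:landmarks} and~\ref{sec:tree}).}
The algorithm keeps a label $R(v)$, the price at which it knows how to attach $v$. For the analysis, draw an arc of length about $R(v)$ around each point on the Euler tour, which has length $2\OPT$. If the labels sum to more than about $4K\cdot\OPT$, then more than $2K$ arcs overlap. Their points are closer together than their labels suggest, and they are too numerous for noise to imitate. We use such sets to find \emph{patches}: pairs of sets that certify a lower price for one of the two. The initial labels come from a coarse map of the metric, which also limits the damage done by a wrong attachment.

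\subsection{Finding Patches (Section~\ref{sec:patches}).}
A set of slightly more than $2K$ points that looks like a clique need not be one, because the adversary can combine corrupted pairs with truly short ones. We remove the opportunities for this in order. First we remove large bicliques. Then we remove \emph{books}, which are small sets with more common neighbors than noise would provide. Both removals yield patches. Among the remaining points, a first-moment calculation shows that nearly all apparent cliques are nearly real.

The remaining set depends on the corruptions, but it can be described with $O(1)$ bits per point. A false certificate has $O(\log n)$ points and probability $e^{-\Omega(\log^2 n)}$. So a union bound over all remaining sets still leaves few points in false certificates.

\subsection{Preliminaries.}

We treat four settings together:
\begin{center}
\begin{tabular}{ll}
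(D) decrease-only, $p<1$;&(G) general, $p<1/3$;\\
(O) general and oblivious, $p<1/2$;&(G$'$) general, $p<1/2$.
\end{tabular}
\end{center}
Let $\kappa=2$ in (G$'$) and $\kappa=1$ otherwise. Let $a=1$ in (D) and $a=1-p$ otherwise. Then $a>p$, and $D$ is the relative entropy of $\mathrm{Bernoulli}(a)$ with respect to $\mathrm{Bernoulli}(p)$. Put $\ell=\ln n$, so that $K=\ell/D$, and assume $\eps\le 1/10$. Let $\Delta\le\OPT$ be the diameter of $X$, and let $\calB(v,t)$ be the closed ball in the true metric. We may assume that $\dhat\ge0$ and that the adversary is deterministic. Diagonal pairs are uncorrupted.

Constants in $O(\cdot)$ may depend on $p$ and $\eps$. The analysis uses one further constant $\mu$, which is chosen last. Only $O_\mu(\cdot)$ and $o(\cdot)$ may depend on $\mu$. All estimates are uniform over metrics and adversaries.

Besides Hoeffding's inequality, we use three standard facts.
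\begin{itemize}
\item (Chernoff) If $F\le F_0$, then
\begin{equation}\label{eq:chernoff}
\Pr[\Bin(F,p)\ge aF-o(F_0)]\le e^{-DF+o(F_0)}.
\end{equation}
This follows from Markov's inequality, since $D=\sup_{\lambda\ge0}\{\lambda a-\ln(1-p+pe^\lambda)\}$.
\item (McDiarmid~\cite{McD}) Suppose each of $b$ independent bits affects a function by at most $c$. Then the function deviates from its mean by $x$ in a given direction with probability at most $e^{-2x^2/(bc^2)}$.
\item (K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}) A $K_{j,j}$-free graph on $x$ vertices has $O_j(x^{2-1/j})$ edges.
\end{itemize}

Set $\nu=(a-p)/10$, $q=(a+p)/2$, $s_0=\lceil4\ell/\nu^2\rceil$ and $s=\lceil s_0/\nu\rceil$. Let $r(v)$ be the least $t$ with $|\calB(v,t)|\ge s$. The function $r$ is $1$-Lipschitz. View an Euler tour of the true MST as a circle of length $2\OPT$, called \emph{the tour}, with each point placed at its first visit. True distances are at most distances along the tour. Comparing $r(v)$ with the arc to the $(s-1)$st successor of $v$ gives
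\begin{equation}\label{eq:sumr}
\sum_v r(v)\le 2s\cdot\OPT.
\end{equation}

\begin{definition}[Set distance and typical pairs]
For nonempty $A,B\subseteq X$, let $\dhat(A,B)$ be the least $t$ such that at least a $q$ fraction of $A\times B$ has $\dhat\le t$. Call $(A,B)$ \emph{typical} if at most a $p+\nu$ fraction of $A\times B$ is corrupted. Let $\Ex(A)$ be the set of points $v$ for which $(\{v\},A)$ is not typical.
\end{definition}

Since $q=p+5\nu=a-5\nu$, counting gives two facts.
\begin{itemize}
\item[(Q1)] If $(A,B)$ is typical, then at least a $4\nu$ fraction of $A\times B$ has $d\le\dhat(A,B)$.
\item[(Q2)] Suppose $(A',B')$ is typical and $A'\times B'$ forms at least a $1-2\nu$ fraction of $A\times B$. Then $\dhat(A,B)$ lies between the minimum and the maximum of $d$ on $A'\times B'$.
\end{itemize}

\begin{lemma}\label{lem:event}
The following event $\calE$ has probability at least $1-n^{-10}$.
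\begin{itemize}
\item[(E1)] All pairs $(\{v\},X)$, and all $(A,B)$ with $|A|,|B|\ge s_0$, are typical. In particular, $|\Ex(A)|<s_0$ whenever $|A|\ge s_0$.
\item[(E2)] If $A$ lies in a ball $\calB$ and $|A|\ge s_0$, then $|\Ex(A)|\le 4\nu^{-2}\ln(e|\calB|/|A|)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each unordered pair occurs at most twice in $A\times B$. By Hoeffding's inequality, $(A,B)$ is atypical with probability at most $e^{-\nu^2|A||B|}$. For (E1), take a union bound over points $v$ and over pairs of $s_0$-sets. Larger sets follow by averaging.

For (E2), fix the ball and the size $h=|A|$, and let $x$ be the stated bound rounded up. A violation gives an $x$-set that forms an atypical pair with $A$. This has probability at most
\[
(e|\calB|/h)^h\,n^x\,e^{-\nu^2xh}\le e^{-\nu^2xh/2}\le e^{-2s_0}.
\]
There are at most $n^3$ choices of ball and size.
\end{proof}

Every tree costs at most $n\cdot\OPT$, so the failure of $\calE$ contributes $o(\OPT)$. If a step of the algorithm is undefined in that case, it returns any tree. Until Section~\ref{sec:lower}, expectations are conditional on $\calE$. Probabilities in union bounds are computed without this conditioning, which at most doubles them.

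\section{The Landmark Lemma.}\label{sec:landmarks}

We first assign each point $v$ to a landmark, together with an estimate $\sigma(v)$ of its distance from that landmark. Two features matter for the sharp constant: the total error is $o(K\cdot\OPT)$, and the coefficient of $d(u,v)$ in (b) is $1$. Let $C_0=50/\eps$.

\begin{lemma}[Landmark Lemma]\label{lem:landmark}
In time $n^{O(\log n)}$ one can compute a set of landmarks, a symmetric table $\dtil$ on them, and for each $v\in X$ a landmark $\alpha(v)$ and a number $\sigma(v)\ge0$, with the following property. On $\calE$, there are a point $c_i\in X$ for each landmark $i$ and numbers $\err(v)\ge0$ such that
\[
d(c_i,c_j)\le\dtil(i,j)\le2d(c_i,c_j),\qquad \sum_v\err(v)=O(\sqrt\ell\cdot\OPT),
\]
and for all $u,v\in X$,
\begin{itemize}
\item[(a)] $d(v,c_{\alpha(v)})\le(1+\eps)\sigma(v)+\err(v)$;
\item[(b)] $\sigma(u)\le d(u,v)+2\sigma(v)+\err(u)+\err(v)$;
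\item[(c)] $\sigma(v)\le C_0r(v)+\err(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Seeds.} For an $s$-set $A$, let $\rho(A)$ be the maximum of $\dhat(A',A'')$ over $A',A''\subseteq A$ of size at least $s_0$. By (Q2), $\rho(A)$ is at most the diameter of $A$.

By (Q1), some $c(A)\in A$ is within distance $\rho(A)$ of a set $A'$ of at least $s_0$ points of $A$. Fewer than $s_0$ points of $A$ are farther than $2\rho(A)$ from $c(A)$, since otherwise they would form a set $A''$ with $\dhat(A',A'')>\rho(A)$. So the core $A^\circ=A\cap\calB(c(A),2\rho(A))$ has at least $s-s_0\ge(1-\nu)s$ points. By (Q2), for all $s$-sets $A,B$ and all $v\notin\Ex(A^\circ)$,
\begin{equation}\label{eq:seed}
|\dhat(A,B)-d(c(A),c(B))|\le2\rho(A)+2\rho(B),\qquad
|\dhat(v,A)-d(v,c(A))|\le2\rho(A).
\end{equation}

\textbf{Choosing landmarks.} We use a greedy rule in the style of Mettu and Plaxton~\cite{MP}. Scan the $s$-sets in increasing order of $\rho$. Keep $A$ if $\dhat(A,A_i)>20\rho(A)$ for every previously kept set $A_i$. The kept sets are the landmarks. Write $c_i=c(A_i)$ and $\rho_i=\rho(A_i)$. By \eqref{eq:seed},
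\begin{equation}\label{eq:sep}
d(c_i,c_j)>16\max(\rho_i,\rho_j)\qquad(i\ne j).
\end{equation}
Hence $\dtil(i,j)=\dhat(A_i,A_j)+2\rho_i+2\rho_j$, with $\dtil(i,i)=0$, has the stated accuracy.

The set $A$ of the $s$ points nearest to $v$ has $\rho(A)\le2r(v)$. It is either kept, or rejected because of a landmark $i$ with $\rho_i\le\rho(A)$ and $d(c(A),c_i)\le24\rho(A)$. Thus
\begin{equation}\label{eq:near}
\text{every $v$ has a landmark $i$ with }\rho_i\le2r(v)\text{ and }d(v,c_i)\le49r(v).
\end{equation}
By \eqref{eq:sep} and \eqref{eq:near}, the balls $\calB(c_i,2\rho_i)$ are disjoint, and every $v$ in the $i$th ball has $\rho_i\le4r(v)$. By (E2), $|\Ex(A_i^\circ)|=O(|\calB(c_i,2\rho_i)|/s)$. Now \eqref{eq:sumr} gives
\begin{equation}\label{eq:volume}
\sum_i\rho_i\,|\Ex(A_i^\circ)|=O(\OPT).
\end{equation}

Compute a rooted MST of the landmarks under $\dtil$, called the \emph{landmark tree}. Shortcutting the tour shows that its cost is at most $4\OPT$. Let the weight $w_i$ be the length of the edge from $i$ to its parent. The root has weight $\infty$.

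\textbf{Distances to a landmark.} Fix $i$. We protect the estimate $\dhat(v,A_i)$ with a second estimate, obtained by region growing. For integers $x\ge1$ let
\[
Y_x=\{u:\dhat(u,A_i)\le4x\rho_i\},\qquad Y_x^\circ=Y_x\setminus\Ex(A_i^\circ).
\]
By \eqref{eq:seed},
\[
\calB(c_i,(4x-2)\rho_i)\setminus\Ex(A_i^\circ)\subseteq Y_x^\circ\subseteq\calB(c_i,(4x+2)\rho_i).
\]
In particular $|Y_x^\circ|\ge s-2s_0$, and $Y_x^\circ$ is at least a $1-2\nu$ fraction of $Y_x$.

Take the least $x$ with $|Y_{x+1}|\le e^{\sqrt\ell}|Y_x|$. Then $x\le\sqrt\ell+1$. The ball on the right has at most $|Y_{x+1}|+s_0$ points, so (E2) shows that $E_i:=\Ex(Y_x^\circ)$ has $O(\sqrt\ell)$ points. For $v\notin E_i$, the interval $\dhat(v,Y_x)\pm(4x+2)\rho_i$ contains $d(v,c_i)$, by (Q2).

Let $\est(v,i)$ be the point of this interval closest to $\dhat(v,A_i)$, and put
\[
\xi(v,i)=\max\{0,\ |\est(v,i)-d(v,c_i)|-2\rho_i\},\qquad e_0(v)=\sum_i\min\{w_i,\xi(v,i)\}.
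\]
If $v\notin E_i$, then $\xi(v,i)=O(\sqrt\ell\rho_i)$. If also $v\notin\Ex(A_i^\circ)$, then $\xi(v,i)=0$. By \eqref{eq:volume},
\begin{equation}\label{eq:e0}
\sum_{v\notin E_{\rm root}}e_0(v)\le O(\sqrt\ell)\sum_i\rho_i|\Ex(A_i^\circ)|+\sum_{i\ne\rm root}w_i|E_i|=O(\sqrt\ell\cdot\OPT).
\end{equation}
Call $j$ \emph{misleading} for $v$ if $\xi(v,j)>e_0(v)$. Such a landmark contributes $w_j$ to $e_0(v)$. So the misleading landmarks have total weight at most $e_0(v)$.

\textbf{Locating a point.} Fix $v$. Say that $j$ \emph{objects} to a pair $(i,\lambda)$ if $\est(v,j)>\lambda+\dtil(i,j)+2\rho_j$. The pair is \emph{feasible} if both $\rho_i$ and the total weight of its objectors are at most $\eps\lambda/20$. Let $(\alpha(v),\sigma_0(v))$ be a feasible pair with the least $\lambda$. For every $i$,
\begin{equation}\label{eq:feasible}
\sigma_0(v)\le\max\{d(v,c_i),20\rho_i/\eps\}+20e_0(v)/\eps,
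\end{equation}
because only misleading landmarks can object when $\lambda$ equals the right side.

Conversely, let $(i,\lambda)$ be feasible, and put $y=\eps\lambda/20+e_0(v)$. Walk from $i$ toward the root, and stop at the first landmark $j$ that neither objects nor misleads. It exists because the root has infinite weight. Then $d(c_i,c_j)\le y$. Also $\rho_j\le y$, by feasibility if $j=i$ and by \eqref{eq:sep} otherwise. Hence
\begin{equation}\label{eq:converse}
d(v,c_i)\le y+\est(v,j)+2\rho_j+e_0(v)\le\lambda+8y\le(1+\eps)\lambda+8e_0(v).
\end{equation}
It follows that $\sigma_0$ satisfies (a)--(c) with error $e_1=20e_0/\eps$. Indeed, (a) is \eqref{eq:converse}. For (b), apply \eqref{eq:feasible} to $u$ with $i=\alpha(v)$, and use (a). For (c), combine \eqref{eq:feasible} with \eqref{eq:near}.

Finally, put $\sigma(v)=\min\{\sigma_0(v),C_0\dhat(v,X)\}$. By (Q1) and (Q2), $r(v)\le\dhat(v,X)\le\Delta$. So $\sigma\le\sigma_0\le\sigma+e_1$ and $\sigma\le C_0\Delta$. Therefore (a)--(c) hold with $\err=\min\{3e_1,C_0\Delta\}$. The bound on the total error follows from \eqref{eq:e0} and $|E_{\rm root}|=O(\sqrt\ell)$.
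\end{proof}

\section{Finding Spanning Trees from Patches.}\label{sec:tree}

\subsection{Patches and the Algorithm.}

By Lemma~\ref{lem:landmark}(c) and \eqref{eq:sumr}, there is a constant $C_1\ge1$ with $\sum_v\sigma(v)\le C_1K\cdot\OPT$. Put $\theta=\eps/C_1$, and let $J$ be the least integer with $(1-\eps)^{-J}>3/(\eps\theta)$. Put
\[
\eta=\theta^2/J^2,\qquad k=2\lceil(1+\eps)K\rceil .
\]
A \emph{scale} is an integer power of $1-\eps$.

\begin{definition}[Windows and patches]
A \emph{window} at scale $\tau$ is a set $W\subseteq X$ with labels $R(v)\in\{\tau(1-\eps)^{-i}:0\le i<J\}$. A \emph{patch} is a pair $(A,\Lambda)$ of subsets of $W$ with $|A|=|\Lambda|$, where all points of $A$ have the same label $R(A)$. Its \emph{size} is $|A|$. It is \emph{sound} if all but an $\eta$ fraction of $A\times\Lambda$ has $d\le\kappa(1-\eps)R(A)$.
\end{definition}

For the analysis only, fix a small constant $\mu>0$, and cut the tour into \emph{cells} of between $\mu\ell$ and $3\mu\ell$ consecutive points. Their diameters sum to at most $2\OPT$. Let $U_\tau$ be the union of those cells that have diameter at most $\sqrt\mu\,\tau$ and contain a point with $r(v)\ge\tau/(4C_0)$. This set does not depend on the corruptions.

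\begin{lemma}[Patch Lemma]\label{lem:patch}
There is a randomized $n^{O(\log n)}$-time algorithm that takes a window and outputs pairwise disjoint patches, each of size $\Theta(\ell)$, with the following guarantee for every sufficiently small $\mu$. Fix a scale $\tau$. Let $(W,R)$ be a window at this scale, depending arbitrarily on the corruptions and on earlier random choices. Then there is a random variable $\Xi\ge0$ with
\[
\EE[\Xi]=O\bigl(\EE|W\setminus U_\tau|+\mu|U_\tau|\bigr)
\]
such that:
\begin{itemize}
\item[(i)] the unsound patches have total size at most $\Xi$;
\item[(ii)] if all the patches have total size $\Pi$, then one can delete at most $2J\Pi+\Xi$ points from $W$ so that no $k$ remaining points pairwise satisfy $d(u,v)\le(1-3\eps)\max\{R(u),R(v)\}$.
\end{itemize}
\end{lemma}

Our algorithm is as follows. The number of rounds $N$ is a large constant depending on $p$ and $\eps$.
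\begin{enumerate}
\item Apply Lemma~\ref{lem:landmark}. Let $R(v)$ be the largest scale that is at most $2\sigma(v)$, or $0$ if $\sigma(v)=0$. A point is \emph{active} while $R(v)>\theta\sigma(v)$.
\item Repeat $N$ times. For each scale $\tau$, let $W_\tau$ consist of the active points with $\tau\le R(v)<\tau(1-\eps)^{-J}$. Apply Lemma~\ref{lem:patch} to every nonempty $W_\tau$. Then each point $v$ that lies in the first set of some patch $(A,\Lambda)$ chooses one such patch, multiplies $R(v)$ by $1-\eps$, and takes $\Lambda$ as its new \emph{list}.
\item Make each point an \emph{anchor} independently with probability $\ell^{-1/2}$. Each non-anchor $v$ whose list contains an anchor picks a uniformly random anchor $u$ from it. If $\sigma(u)+\dtil(\alpha(u),\alpha(v))\le50\sigma(v)$, attach $v$ to $u$ as a leaf.
\item Join all other points by a path, ordered by the position of $\alpha(v)$ in a preorder traversal of the landmark tree.
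\end{enumerate}
The output is a spanning tree. Each round has at most $Jn$ nonempty windows, so the running time is $n^{O(\log n)}$.

\subsection{The Analysis.}

Call a nonnegative quantity \emph{negligible} if its expectation is $O(\sqrt\mu)K\cdot\OPT$. For example, $\sum_v\err(v)$ is negligible. A point becomes inactive after at most $J$ label decreases, and it lies in at most $J$ windows per round. Hence
\begin{equation}\label{eq:J2}
\text{over all rounds, each point lies in the first set of at most $J^2$ patches.}
\end{equation}

\begin{lemma}\label{lem:xi}
The sum of $\tau\Xi$ over all scales and rounds is negligible.
\end{lemma}
\begin{proof}
For small $\mu$, every $v\in U_\tau$ has $r(v)\ge\tau/(8C_0)$. Summing a geometric series and using \eqref{eq:sumr} gives $\sum_\tau\tau|U_\tau|=O(K\cdot\OPT)$.

Now let $v\in W_\tau\setminus U_\tau$. Either its cell has diameter greater than $\sqrt\mu\,\tau$, or $r(v)<\tau/(4C_0)$. In the second case $\tau\le2\sigma(v)\le\tau/2+2\err(v)$, so $\tau\le4\err(v)$. In each round, therefore,
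\[
\sum_\tau\tau|W_\tau\setminus U_\tau|\le J\Bigl(6\sqrt\mu\,\ell\cdot\OPT+4\sum_v\err(v)\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:labels}
If $N$ is large and then $\mu$ is small, the final labels satisfy
\[
\EE\sum_v\min\{R(v),2\Delta\}\le\Bigl(\frac{2k}{1-3\eps}+3\eps K\Bigr)\OPT .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:J2}, the sum of $\tau\Pi$ over all scales and rounds is at most $2J^2C_1K\cdot\OPT$. Choose a round that accounts for at most a $1/N$ fraction of it. Labels never increase, so it suffices to bound them at the start of this round.

Discard three kinds of points.
\begin{itemize}
\item Inactive points. Their labels sum to at most $\theta\sum_v\sigma(v)\le\eps K\cdot\OPT$.
\item Points with $\err(v)>\eps\sigma(v)$. Their labels have negligible sum.
\item Points deleted by Lemma~\ref{lem:patch}(ii) from some window of this round. For large $N$, their labels sum to at most $\eps K\cdot\OPT$ plus a term that is negligible by Lemma~\ref{lem:xi}.
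\end{itemize}
Around each remaining $v$, center an arc of length $(1-3\eps)\min\{R(v),2\Delta\}$ on the tour. If the arcs of $u$ and $v$ meet, then
\[
d(u,v)\le(1-3\eps)\frac{R(u)+R(v)}2\le(1-3\eps)(\sigma(u)+\sigma(v)).
\]
Lemma~\ref{lem:landmark}(b) then gives $2\eps\sigma(u)\le3\sigma(v)$, so $R(u)\le3R(v)/(\eps\theta)$. Thus, if $k$ arcs had a common point, their centers would all lie in the window whose scale is their smallest label. This contradicts Lemma~\ref{lem:patch}(ii). So the arcs have total length at most $2k\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general}, \ref{thm:half} and~\ref{thm:dec}]
Charge each leaf from Step 3 the length of its edge, and charge each point $v$ on the path $2d(v,c_{\alpha(v)})$. The tree costs at most the total charge plus $8\OPT$.

Let $u$ be the anchor picked by $v$, and read $\err(u)$ as $0$ if there is none. By symmetry, a given member of a list $\Lambda$ is picked with probability at most $2/|\Lambda|$. Each point lies in at most $JN$ patches, so it is picked at most $2JN$ times in expectation. Hence $\sum_v(\err(v)+\err(u))$ is negligible. By Lemma~\ref{lem:landmark}(a) and the test in Step 3, the charge of $v$ is always at most
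\begin{equation}\label{eq:fallback}
102\sigma(v)+2\err(v)+\err(u).
\end{equation}

\emph{Points without a list.} Their labels never changed. Each is charged at most $\frac{1+\eps}{1-\eps}\min\{R(v),2\Delta\}+2\err(v)$.

\emph{Points that pick an anchor with $d(u,v)\le\kappa R(v)$.} If the test passes, the charge is at most $\kappa\min\{R(v),2\Delta\}$. Suppose that $\err(u)+\err(v)\le\sigma(v)$. Since $d(u,v)\le4\sigma(v)$, Lemma~\ref{lem:landmark} gives $\sigma(u)\le7\sigma(v)$ and $\dtil(\alpha(u),\alpha(v))\le42\sigma(v)$, so the test does pass. If it fails, therefore, \eqref{eq:fallback} is $O(\err(u)+\err(v))$.

\emph{All other points.} Here we use \eqref{eq:fallback} and bound the sum of $\sigma(v)$. A point is an anchor, or has no anchor in its list, with probability $o(1)$. Points whose lists come from unsound patches contribute a negligible amount, by Lemma~\ref{lem:xi} and because $\sigma=O(\tau)$ on $W_\tau$.

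What remains are distant picks from sound patches. In a patch $(A,\Lambda)$ we have $R(A)/2\le\sigma(v)\le R(A)/\theta$ for all $v\in A$. So a sound patch contributes, in expectation, at most
\[
2\eta|A|R(A)/\theta\le(4\eta/\theta)\sum_{v\in A}\sigma(v).
\]
By \eqref{eq:J2}, these contributions total at most $4\eps K\cdot\OPT$.

Choose $\mu$ so that the negligible terms have total expectation at most $\eps K\cdot\OPT$. By Lemma~\ref{lem:labels}, the approximation ratio is at most
\[
\kappa\,\frac{1+\eps}{1-\eps}\Bigl(\frac{2k}{1-3\eps}+3\eps K\Bigr)+410\eps K .
\]
This is at most $(4\kappa+c\eps)K$ for an absolute constant $c$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Efficiently Finding Patches.}\label{sec:patches}

This section proves Lemma~\ref{lem:patch}. Fix $\tau$ and write $U=U_\tau$. For labeled points, put
\[
g(u,v)=\frac{d(u,v)}{\max\{R(u),R(v)\}},\qquad \ghat(u,v)=\frac{\dhat(u,v)}{\max\{R(u),R(v)\}}.
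\]
A pair is \emph{far} if $g>1-\eps$. Choose $\beta\le\min\{\eps/4,\eta/(40J^2)\}$ with $1/\beta$ an integer, and set
\[
\delta=\beta^3,\quad I=\frac{1-\beta}\delta,\quad\gamma=(1-\beta)D,\quad\phi_i=2-i\delta,\quad t_i=1-2\eps-\frac{i\eps}{I+2}.
\]
Thus $\phi_I=1+\beta$ and $t_{I+2}=1-3\eps$. Let $L=\lceil C_2\ell\rceil\ge K$, where $C_2$ is a large constant independent of $\mu$.

\subsection{The Algorithm.}

Let $\langle A,B\rangle$ be the set of pairs $\{u,v\}$ with $u\in A$, $v\in B$ and $u\ne v$.

\begin{definition}[Looking complete]
Let $A,B$ be equal or disjoint. The pair $(A,B)$ \emph{looks complete at $t$} if, for all $A'\subseteq A$ and $B'\subseteq B$, at least $a|\langle A',B'\rangle|-\ell^{1.8}$ pairs in $\langle A',B'\rangle$ have $\ghat\le t$.
\end{definition}

The algorithm keeps a set $V$, initially $W$. A \emph{box} is a pair of disjoint subsets of $V$ of equal size. To \emph{remove} a box is to record it and delete its points from $V$. Each stage repeats its step until that is no longer possible.
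\begin{description}
\item[Stage $0$ (large boxes).] Remove a box with sides of size $L$ that is accepted by the test in Section~\ref{sec:large}.
\item[Stage $i$, for $1\le i\le I$ (books).] For each $H\subseteq V$ with $\beta K\le|H|\le K$, greedily build a maximal family of disjoint \emph{pages}. A page is a set $B\subseteq V\setminus H$ with $|B|=|H|$ such that $(H,B)$ looks complete at $t_i$. Take any $H$ whose family has at least $n^{\phi_i}e^{-\gamma|H|}$ pages. Choose a page $B$ from this family uniformly at random, and remove $(H,B)$.
\item[Stage $I+1$ (cliques).] Find a $k$-set $Q\subseteq V$ such that $(Q,Q)$ looks complete at $t_{I+1}$. Split it into halves and remove the resulting box.
\end{description}
From the two sides of each removed box $(A,B)$, take subsets of size $\lceil|A|/J\rceil$ on each of which the label is constant. Name them $A_1,B_1$ so that $R(A_1)\ge R(B_1)$, and output the patch $(A_1,B_1)$. The one exception is Stage $0$ in setting (G$'$), where we output $(A_1,A_1)$. All searches range over sets of size $O(\ell)$, so the time is $n^{O(\log n)}$.

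We need some terms for the analysis. At each boundary between stages, including the beginning and the end, group the points of $V\cap U$ by cell and label. A group with at least $\mu^2\ell$ points is a \emph{class}. Points of $V$ in no class are \emph{strays}. During a stage, these words refer to its beginning. Groups only shrink, so
\begin{equation}\label{eq:strays}
\text{at most }|W\setminus U|+J\mu|U|\text{ points are ever strays.}
\end{equation}
Replacing a point by a member of its class changes $g$ by at most $\sqrt\mu$. We assume $2\sqrt\mu\le\eps/(I+2)$.

A box is \emph{clean} if it contains at most $\delta K$ strays. It is \emph{accurate} if at most a $40\beta$ fraction of the pairs between its sides are far. An accurate box gives a sound patch $(A_1,B_1)$, because $40\beta J^2\le\eta$.

\subsection{Large Boxes.}\label{sec:large}

The test for a box $(A,B)$ depends on the setting. In (D), accept if $\ghat\le t_0$ on all of $A\times B$. In (G$'$), accept if for all $A'\subseteq A$ and $B'\subseteq B$ of size at least $s_0$, at least a $q$ fraction of $A'\times B'$ has $\ghat\le t_0$.

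In (G) and (O), we let other points testify against the box. Put $\chi=1/3$ in (G) and $\chi=1/2$ in (O). Choose $\zeta\le(1-2p)\beta/10$ with $1/\zeta$ an integer. Choose a constant $m$ such that $\Pr[\Bin(m,p)\ge\chi m]\le\zeta$ and, in (G), also
\begin{equation}\label{eq:third}
\Pr[\Bin(\lceil m/2\rceil,1-p)\le m/3]\le\zeta .
\end{equation}
A \emph{challenge} is a triple $(u,M,t)$, where $u\in A$, $M$ is an $m$-subset of $W\setminus\{u\}$, and $t=t_0+(x-\frac12)\eps\zeta$ for some $x\in\{1,\dots,1/\zeta\}$. For $y\in B\setminus M$, let $f_y$ be the fraction of $w\in M$ with $\ghat(w,y)>t$. The \emph{score} of $y$ is
\[
\begin{cases}
+1&\text{if }\ghat(u,y)>t_0\text{ and }f_y>1-\chi,\\
-1&\text{if }\ghat(u,y)\le t_0\text{ and }f_y>\chi,\\
0&\text{otherwise.}
\end{cases}
\]
Let $b=\lfloor\beta L/(2m+2)\rfloor$. Reject the box if some $b$ challenges, with pairwise disjoint sets $M\cup\{u\}$, have total score at least $4\zeta bL$. Otherwise accept it.

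\begin{lemma}\label{lem:large}
With probability $1-O(n^{-10})$, the following hold for every window at scale $\tau$. Stage $0$ accepts every box with sides of size $L$ and $g\le t_0$ on $A\times B$. Every clean box that it accepts gives a sound patch.
\end{lemma}

\begin{proof}
\textbf{Setting (D).} The first claim is immediate. An inaccurate box is accepted only if all its far pairs are corrupted. A union bound over labeled boxes gives $(nJ)^{2L}p^{40\beta L^2}\le n^{-10}$ for large $C_2$.

\textbf{Setting (G$'$).} Both claims follow from (E1), the first immediately. For the second, call a pair \emph{close} if $g\le t_0$. In an accepted box, any two subsets of size at least $s_0$ on opposite sides have at least a $4\nu$ fraction of close pairs. So all but $s_0$ points $v\in A_1$ are close to at least $4\nu|B_1|\ge s_0$ points of $B_1$. For each such $v$, all but $s_0$ points $v'\in A_1$ are close to one of those points, and then $d(v,v')\le2t_0R(A_1)$. The exceptional fraction of $A_1\times A_1$ is at most $2s_0J/L\le\eta$.

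\textbf{Settings (G) and (O).} Fix a labeled box and $b$ disjoint labeled challenges. There are $e^{O(L\ell)}$ choices. We will bound each score by a function, with values in $[-1,1]$, of the marks on the $m+1$ pairs between $y$ and $M\cup\{u\}$. Each mark affects at most two scores. By McDiarmid's inequality, the sum of these bounds is within $\zeta bL$ of its mean, except with probability $e^{-\Omega(L^2)}$. The constants here do not depend on $C_2$. So for large $C_2$ this concentration holds for all choices simultaneously, and it remains to compute means.

Suppose that $g\le t_0$ on $A\times B$. We claim that each score has an upper bound of mean at most $2\zeta$. In (O), the score is itself a product of two independent factors: the indicator of $f_y>1/2$, and a sign of mean at most $2p-1<0$. In (G), there are two cases.
\begin{itemize}
\item At least half of $M$ has $g(w,y)>t$. By \eqref{eq:third}, with probability at least $1-\zeta$ the uncorrupted pairs force $f_y>1/3$. The score is then $-1$ unless $\{u,y\}$ is corrupted. The mean is at most $2p-1+2\zeta$.
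\item At least half of $M$ has $g(w,y)\le t$. With probability at least $1-\zeta$, the uncorrupted pairs force $f_y<2/3$. The score is then at most $0$.
\end{itemize}
So the total score is at most $3\zeta bL$, and the box is accepted.

Now suppose that the box is clean and inaccurate. Then at least $\beta L$ non-strays $u\in A$ are each far from at least $\beta L$ points of $B$. Split each class into parts of size between $m+1$ and $2m+1$. These points $u$ meet at least $b$ parts. This gives $b$ of them with disjoint sets $M\cup\{u\}$, each contained in one class.

For small $\mu$, the $1/\zeta$ intervals $[t-\sqrt\mu,t+\sqrt\mu]$ are disjoint and lie in $(t_0,1-\eps)$. For each chosen $u$, pick $t$ so that at most $\zeta L$ points $y\in B$ have $g(u,y)$ in its interval. Bound the scores of those points below by $-1$. For any other $y$, with probability at least $1-\zeta$, fewer than $\chi m$ pairs between $y$ and $M$ are corrupted. When this happens:
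\begin{itemize}
\item if $g(u,y)<t-\sqrt\mu$, then $f_y<\chi$ and the score is $0$;
\item if $g(u,y)>t+\sqrt\mu$, then $f_y>1-\chi$ and the score is $+1$ unless $\{u,y\}$ is corrupted.
\end{itemize}
Far pairs belong to the second case. So the score of each challenge has a lower bound of mean at least $(1-2p)\beta L-3\zeta L-m\ge6\zeta L$. The total score is at least $5\zeta bL$, and the box is rejected.
\end{proof}

\begin{remark}
This test is the only place where $p<1/3$ is used. It needs $(1-p)/2>p$: the uncorrupted members of a true majority of $M$ must outnumber all the corrupted members.
\end{remark}

\subsection{Sparse States.}

We need one more likely event: whenever $A,B$ are equal or disjoint and each lies in one cell, at most $p|\langle A,B\rangle|+\ell^{1.6}$ pairs of $\langle A,B\rangle$ are corrupted. Cells have at most $\ell$ points, so this fails with probability at most $(n2^\ell)^2e^{-2\ell^{1.2}}\le n^{-10}$. Splitting arbitrary subsets along cells and along their intersection, we get on this event:
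\begin{equation}\label{eq:complete}
\text{if $A\cup B$ meets $O_\mu(1)$ cells and $g\le t$ on $\langle A,B\rangle$, then $(A,B)$ looks complete at $t$.}
\end{equation}

Fix a stage $i\ge1$. Its \emph{state} is the union $V^*$ of the classes, together with their labels. There are at most $(J+1)^{|U|}$ possible states. Call two classes, possibly equal, \emph{adjacent} if they contain points $u,v$ with $g(u,v)\le t_i$. Call two points adjacent if their classes are. Then
\[
\text{adjacent points have }g\le t_{i-1},\qquad\text{non-adjacent points have }g>t_i .
\]
In particular, far pairs in $V^*$ are non-adjacent. Let $F(v,H)$ be the number of points of $H$ that are not adjacent to $v$. Let $j=\lceil L/(\mu^2\ell)\rceil=O_\mu(1)$.

\begin{definition}[Sparse state]
A state of stage $i$ is \emph{sparse} if:
\begin{itemize}
\item[(S1)] the adjacency graph on distinct classes contains no $K_{j,j}$;
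\item[(S2)] every $H\subseteq V^*$ with $|H|\le k$ satisfies
$\displaystyle\sum_{v\in V^*}e^{-\gamma F(v,H)}\le\ell^{j+3}\,n^{\phi_{i-1}}e^{-\gamma\min\{|H|,K\}}$.
\end{itemize}
\end{definition}
Whether a given state is sparse depends only on the true metric.

\begin{lemma}\label{lem:sparse}
If \eqref{eq:complete} and the conclusion of Lemma~\ref{lem:large} hold, then the state of every stage $i\ge1$ is sparse.
\end{lemma}
\begin{proof}
A violation of (S1) would contain a box that Stage $0$ accepts. For (S2), we show for each integer $0\le f\le K$ that at most $O_\mu(\ell^{j+1})P$ points have $f$ or more neighbors in $H$, where $P=n^{\phi_{i-1}}e^{-\gamma f}\ge1$. If $i=1$ or $f<\beta K$, then $P\ge n$ and there is nothing to prove.

Otherwise, each such point is adjacent to every member of some collection of at most $j$ classes that meet $H$ and have total size at least $f$. There are at most $(k+1)^j$ collections. Fix one, and fix an $f$-subset $H'$ of its union.

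When stage $i-1$ ended, the maximal family for $H'$ had fewer than $P$ pages, so it covered fewer than $KP$ points. Consider the other classes that are adjacent to the whole collection. If $\lceil2K/(\mu^2\ell)\rceil$ of them were at least half uncovered, then by \eqref{eq:complete} they would contain another page. Hence the collection has at most $2KP+O_\mu(\ell)$ common neighbors, which proves the count.

Now sum over $f$, grouping together the points with more than $K$ neighbors in $H$. This gives (S2).
\end{proof}

Given $Q\subseteq V^*$, call a point of $Q$ \emph{heavy} if its class contains at least $\ell^{0.9}$ points of $Q$, and \emph{light} otherwise. The next lemma turns the test into a statement about corruptions.

\begin{lemma}\label{lem:quota}
In a sparse state, let $A,B\subseteq V^*$ be equal or disjoint sets of size at most $k$. The light points of $A\cup B$ span $o(\ell^2)$ adjacent pairs. Moreover, if $(A,B)$ looks complete at $t_i$ and $\langle A,B\rangle$ has $F$ non-adjacent pairs, then at least $aF-o(\ell^2)$ of these pairs are corrupted.
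\end{lemma}
\begin{proof}
For the first claim we may assume that there are at least $\ell^{0.95}$ light points. Sample $x$ of them independently, where $x$ is a constant. With probability $1-o(1)$ they lie in distinct classes. By (S1) and the K\H{o}v\'ari--S\'os--Tur\'an theorem, the density of adjacent light pairs is at most $O_\mu(x^{-1/j})+o(1)$. This holds for every $x$, which proves the claim.

For the second, note that a non-adjacent pair with $\ghat\le t_i$ must be corrupted. Take the $O(\ell^{0.1})$ classes of heavy points one at a time. The non-adjacent pairs that meet the current class but no earlier one form at most two disjoint sets $\langle A',B'\rangle$. The pairs of light points form one more such set. Apply the definition of looking complete to each of these sets, and subtract the adjacent light pairs. The total loss is $O(\ell^{1.9})+o(\ell^2)$.
\end{proof}

A \emph{witness} is a nonempty set of pairs together with a quota. It \emph{occurs} if the number of its corrupted pairs reaches the quota. The next lemma combines the disjointness argument of Erd\H{o}s and Tetali~\cite{ET} with a union bound over states.

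\begin{lemma}\label{lem:disjoint}
Suppose that each sparse state of stage $i$ is assigned a fixed family of witnesses whose probabilities sum to at most $e^{-c\ell^2}$, where $c>0$ is a constant. Let $Z$ be the largest number of pairwise disjoint occurring witnesses that belong to a single state. Then $\EE[Z]=O(|U|/\ell^2)$.
\end{lemma}
\begin{proof}
We may assume $U\ne\emptyset$. Disjoint witnesses occur independently, so $\Pr[Z\ge x]\le(J+1)^{|U|}e^{-c\ell^2x}$. This is at most $e^{-c\ell^2x/2}$ once $x\ge2|U|\ln(J+1)/(c\ell^2)$. Sum over integers $x\ge1$.
\end{proof}

\subsection{Books and Cliques.}

In the next two lemmas, we count a box only if the state of its stage is sparse.

\begin{lemma}[Books]\label{lem:books}
For $1\le i\le I$, the expected number of clean inaccurate boxes removed in stage $i$ is $O((|U|+\EE|W|)/\ell^2)$.
\end{lemma}
\begin{proof}
Consider a step that uses $H$. Put $h=|H|$ and $P=n^{\phi_i}e^{-\gamma h}\ge n^{2\beta}$. Call the step \emph{risky} if at least $P/\ell$ of its pages would give clean inaccurate boxes. Any other step removes such a box with probability at most $1/\ell$, and there are $O(|W|/\ell)$ steps. It remains to count risky steps.

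In a risky step, let $H^*=H\cap V^*$, so that $|H^*|\ge h-\delta K$. Let $Y$ be the set of non-strays in the pages that would give clean inaccurate boxes, and put $y=|Y|$. Each such page contributes at least $40\beta h^2-\delta Kh\ge39\beta^2Kh$ non-adjacent pairs to $\langle H^*,Y\rangle$. Therefore
\begin{equation}\label{eq:book}
F:=\sum_{v\in Y}F(v,H^*)\ge39\beta^2Ky,\qquad y\ge\max\{n^\beta,\ n^{\phi_{i-1}-3\delta}e^{-\gamma|H^*|}\}.
\end{equation}
Each of these pages has $\Omega(\ell)$ non-strays. By Lemma~\ref{lem:quota}, applied page by page, at least $aF-o(\ell)y$ of the $F$ pairs are corrupted.

For each sparse state, define a witness for every two disjoint sets $H^*,Y\subseteq V^*$ that satisfy $|H^*|\le K$ and \eqref{eq:book}. It consists of these $F$ pairs, with this quota. By \eqref{eq:chernoff} and $D-\gamma=\beta D$, its probability is at most
\[
e^{-DF+o(\ell)y}\le e^{-\gamma F}n^{(-39\delta+o(1))y}.
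\]
For fixed $H^*$ and $y$, property (S2) and \eqref{eq:book} give
\[
\sum_Ye^{-\gamma F}\le\frac1{y!}\Bigl(\sum_{v\in V^*}e^{-\gamma F(v,H^*)}\Bigr)^y\le n^{(3\delta+o(1))y}.
\]
There are $n^{O(\ell)}$ choices of $H^*$ and $y$, and $y\ge n^\beta$. So the probabilities sum to less than $e^{-\ell^2}$.

Every pair in the witness of a step meets $H$, which is deleted in that step. Hence different risky steps give disjoint occurring witnesses, and Lemma~\ref{lem:disjoint} applies.
\end{proof}

\begin{lemma}[Cliques]\label{lem:cliques}
The expected number of clean inaccurate boxes removed in stage $I+1$ is $O(|U|/\ell^2)$.
\end{lemma}
\begin{proof}
Let $Q^*\subseteq V^*$ have size between $k-\delta K$ and $k$. Let $H$ be its set of heavy points, and put $h=|H|$ and $z=|Q^*|-h$. Let $F_H$ and $F$ be the numbers of non-adjacent pairs inside $H$ and inside $Q^*$. If
\begin{equation}\label{eq:clique}
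F_H\ge\beta K^2\quad\text{or}\quad z\ge6\beta K,
\end{equation}
make these $F$ pairs a witness, with the quota $aF-o(\ell^2)$ from Lemma~\ref{lem:quota}.

Suppose that $Q$ gives a clean box and that $Q^*=Q\cap V^*$ violates \eqref{eq:clique}. Then $Q$ has at most $\beta K^2+7\beta Kk\le22\beta K^2$ far pairs, so the box is accurate. Thus the clean inaccurate boxes give disjoint occurring witnesses. By Lemma~\ref{lem:disjoint}, it suffices to bound the total probability of the witnesses of one state.

By the first part of Lemma~\ref{lem:quota},
\[
F\ge F_H+\sum_{v\in Q^*\setminus H}F(v,H)+\frac{z^2}2-o(\ell^2).
\]
The set $H$ lies in $O(\ell^{0.1})$ classes, so there are $(n2^\ell)^{O(\ell^{0.1})}=e^{o(\ell^2)}$ choices of $H$ and $z$. Fix them, and sum \eqref{eq:chernoff} over the choices of the $z$ light points. By (S2), with $\phi_I=1+\beta$ and $\gamma\le D$, the result is at most
\[
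\exp\bigl(D(\psi-F_H)+o(\ell^2)\bigr),\qquad\text{where }\psi=z\Bigl((1+2\beta)K-\min\{h,K\}-\frac z2\Bigr).
\]

If $h\le K$, then $z\ge K$ and $h+z/2\ge(k-\delta K)/2\ge(1+3\beta)K$, so $\psi\le-\beta K^2$. This is where $k$ must exceed $2K$.

If $h>K$, then $\psi=z(2\beta K-z/2)$. This is always at most $2\beta^2K^2$, and it is at most $-6\beta^2K^2$ when $z\ge6\beta K$.

In every case \eqref{eq:clique} gives $\psi-F_H\le-\beta^2K^2$. So the total probability is $e^{-\Omega(\ell^2)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
If \eqref{eq:complete} or the conclusion of Lemma~\ref{lem:large} fails, put $\Xi=|W|\le|W\setminus U|+|U|$. This happens with probability $O(n^{-10})$.

Otherwise, let $\Xi$ be the total size of the unsound patches plus the number of points that are ever strays. Then (i) holds. A box that is not clean has $O(\ell)$ points and more than $\delta K$ strays. By \eqref{eq:strays}, such boxes contain $O(|W\setminus U|+\mu|U|)$ points in total. By Lemmas~\ref{lem:large}, \ref{lem:sparse}, \ref{lem:books} and~\ref{lem:cliques}, clean boxes contribute $O((|U|+\EE|W|)/\ell)$ in expectation. This proves the bound on $\EE[\Xi]$.

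For (ii), delete the final strays and the at most $2J\Pi$ points of the removed boxes. Suppose that $k$ remaining points pairwise have $g\le t_{I+2}$. Then $g\le t_{I+1}$ throughout the union of their classes. Some $O_\mu(1)$ of these classes contain a $k$-set $Q$. By \eqref{eq:complete}, $(Q,Q)$ looks complete at $t_{I+1}$. This contradicts the termination of the last stage.
\end{proof}

\section{Lower Bounds.}\label{sec:lower}

This section keeps $a$, $D$, $\ell$ and $K$. All other notation is local.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The metric.} Put $k=\lfloor2(1-\eps)K\rfloor$ and $b=\lfloor\sqrt n\rfloor$. Fix $b$ points as \emph{hubs} and $m$ others as \emph{ordinary} points, where $m$ is the largest multiple of $bk$ that is at most $n-b$. A \emph{configuration} $\pi$ partitions the ordinary points into clusters of size $k$, and assigns $m/(bk)$ clusters to each hub. Choose $\pi$ uniformly at random.

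Two points in the same cluster have distance $1/n$. An ordinary point has distance $1$ from its own hub. Let $E_\pi$ be the set of these pairs. All other distances are $2$. This is a metric: in a triangle with a side of length $1/n$ the other two sides are equal, and in any other triangle all sides lie in $\{1,2\}$. Moreover,
\begin{equation}\label{eq:lbopt}
\OPT\le1+m/k+2(n-m)=(1+o(1))\,n/k .
\end{equation}

\textbf{The adversary.} Each ordinary--ordinary or ordinary--hub pair has two possible distances, a short one and $2$. The general adversary replaces a corrupted value by the other one. The decrease-only adversary replaces it by the short one. All other pairs are left unchanged. Both adversaries are oblivious.

The observation $G$ therefore amounts to one bit for each such pair $e$. Given $\pi$, these bits are independent, and $e$ looks short with probability $a$ if $e\in E_\pi$ and $p$ otherwise. Let $L_e=a/p$ if $e$ looks short, and $L_e=(1-a)/(1-p)$ otherwise. The posterior probability of a configuration $\pi'$ is proportional to $L_{\pi'}=\prod_{e\in E_{\pi'}}L_e$.

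Let $Z$ be the average of $L_{\pi'}$ over all configurations. It is the density of the law of $G$ with respect to independent $\mathrm{Bernoulli}(p)$ bits. Hence
\begin{equation}\label{eq:planting}
\Pr[Z\le1/n]\le1/n .
\end{equation}

\textbf{A likely event.} Let $\mathcal T$ be the event that every nonempty subset $S$ of a cluster of $\pi$ satisfies
\[
\sum_{e\subseteq S}\ln L_e\le(1-\eps/2)(|S|-1)\ell .
\]
For $e\in E_\pi$, the variable $\ln L_e$ has mean $D$ and absolute value $C=\ln(a/p)$. So the inequality always holds if $|S|\le\ell/C$. For larger $S$, the left side has mean at most $(1-\eps)(|S|-1)\ell$, and Hoeffding's inequality bounds the failure probability by $e^{-\Omega(\ell^2)}$. There are at most $n2^k$ sets $S$. Thus $\Pr[\mathcal T]=1-o(1)$.

\textbf{A posterior sample has small overlap.} For a configuration $\pi'$, let $x$ be $m$ minus the number of nonempty intersections between a cluster of $\pi$ and a cluster of $\pi'$. Let $y$ be the number of ordinary points that have the same hub in both. Condition on $\pi$ and on the bits in $E_\pi$, and assume $\mathcal T$. Every other $L_e$ has mean $1$, so the conditional mean of $L_{\pi'}$ is
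\begin{equation}\label{eq:mean}
\prod_{e\in E_\pi\cap E_{\pi'}}L_e\le n^{(1-\eps/2)x}e^{Cn}.
\end{equation}

Generate a uniform $\pi'$ by placing the ordinary points, one at a time, into random free slots of a fixed configuration. Then $x$ counts the points that land in a cluster already containing a member of their own $\pi$-cluster. When $f$ slots are free, the next point contributes to $x$ with probability at most $k^2/f$, and to $y$ with probability at most $n/(bf)$. A union bound over sets of steps gives
\[
\Pr[x\ge x_0]\le\frac{2^nk^{2x_0}}{x_0!},\qquad\Pr[y\ge y_0]\le\frac{2^n(n/b)^{y_0}}{y_0!}.
\]
Fix $\delta>0$. The first bound is $n^{-x_0+o(n)}$ for $\delta n\le x_0\le n$. The second is $n^{-2\delta n+o(n)}$ for $y_0=\lceil4\delta n\rceil$.

Let $Z'$ be the contribution to $Z$ from configurations with $x\ge\delta n$ or $y\ge4\delta n$. Treating $x\ge\delta n$ and $x<\delta n$ separately in \eqref{eq:mean}, we get
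\[
\EE[\mathbf 1_{\mathcal T}Z']\le n^{-\eps\delta n/2+o(n)}+n^{-\delta n+o(n)} .
\]
Together with \eqref{eq:planting}, this gives $\EE[Z'/Z]=o(1)$. Since $\delta$ is arbitrary, a sample $\pi'$ from the posterior satisfies $\EE[x+y]=o(n)$.

\textbf{The cost of a tree.} Let $T$ be the edge set returned by any algorithm. Given $G$, the objects $T$, $\pi$ and $\pi'$ are independent, and $\pi$ and $\pi'$ have the same law. Since $T$ is acyclic, $|T\cap E_\pi\cap E_{\pi'}|\le x+y$. Therefore
\[
\EE\sum_{e\in T}\Pr[e\in E_\pi\mid G]^2=\EE|T\cap E_\pi\cap E_{\pi'}|=o(n).
\]
By Cauchy--Schwarz, $\EE|T\cap E_\pi|=o(n)$. All other edges have length $2$, so the expected cost of $T$ is $(2-o(1))n$. Some fixed $\pi$ attains at least this expected cost. By \eqref{eq:lbopt}, the ratio on that metric is at least $(2-o(1))k=(4-4\eps-o(1))K$. Rescaling $\eps$ finishes the proof.
\end{proof}

\begin{thebibliography}{MNS+23}

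\bibitem[AGJ+26]{AGJLV}
A.~Anand, A.~Gupta, R.~Jayaram, E.~Lee, and A.~Vakilian.
Approximating minimum spanning trees in metrics under semi-random corruptions.
arXiv:2610.40594, 2026.

\bibitem[BDJW24]{BDJW}
M.~Bateni, P.~Dharangutte, R.~Jayaram, and C.~Wang.
Metric clustering and MST with strong and weak distance oracles.
In \emph{COLT}, pages 498--550, 2024.

\bibitem[CX16]{CX}
Y.~Chen and J.~Xu.
Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices.
\emph{Journal of Machine Learning Research}, 17(27):1--57, 2016.

\bibitem[ET90]{ET}
P.~Erd\H{o}s and P.~Tetali.
Representations of integers as the sum of $k$ terms.
\emph{Random Structures \& Algorithms}, 1(3):245--261, 1990.

\bibitem[FJV26]{FJV}
Z.~Friggstad, M.~Jamshidian, and A.~Vakilian.
Minimum sum-of-radii clustering with strong and weak oracles.
arXiv:2611.20359, 2026.

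\bibitem[HL26]{HL}
Z.~Hou and J.~Liu.
Recovery thresholds for hidden weighted sparse graphs.
arXiv:2606.14335, 2026.

\bibitem[KST54]{KST}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloquium Mathematicum}, 3:50--57, 1954.

\bibitem[McD89]{McD}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188, 1989.

\bibitem[MNS+23]{MNSSZ}
E.~Mossel, J.~Niles-Weed, Y.~Sohn, N.~Sun, and I.~Zadik.
Sharp thresholds in inference of planted subgraphs.
In \emph{COLT}, 2023. arXiv:2302.14830.

\bibitem[MP03]{MP}
R.~R.~Mettu and C.~G.~Plaxton.
The online median problem.
\emph{SIAM Journal on Computing}, 32(3):816--832, 2003.

\bibitem[PBJ26]{PBJ}
P.~Pradhan, A.~Bhattacharya, and R.~Jaiswal.
Improved algorithms for clustering with noisy distance oracles.
arXiv:2602.18389, 2026.

\end{thebibliography}
\end{document}
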